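\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LL}{L\log L}
\newcommand{\Ot}{\widetilde O}
\newcommand{\dd}{\mathfrak{d}}

\begin{document}
\title{Global weak entropy solutions to a fully cross-diffusive\\ predator-prey system in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Neumann problem for
\[
 \left\{\begin{array}{l}
 u_t=D_1\Delta u-\chi_1\nabla\cdot(u\nabla v)+u(\lambda_1-u+a_1v),\\[1mm]
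 v_t=D_2\Delta v+\chi_2\nabla\cdot(v\nabla u)+v(\lambda_2-v-a_2u)
 \end{array}\right.
\]
in a smooth bounded domain $\Omega\subset\R^n$. Tao and Winkler constructed global weak solutions for large data when $n=1$. We prove that for every $n\ge2$, all positive parameters and data of any size, there is a global weak solution which has the full regularity known in one dimension and satisfies the entropy inequality. The proof is by convex integration, with thin travelling sheets of predators and prey as building blocks.

If the product of the initial densities is not constant, there are uncountably many such solutions. Thus weak-strong uniqueness fails for $n\ge 2$, whereas we show that it holds for $n=1$. For $n\ge2$ we also construct a weak solution which is eventually classical and converges to the homogeneous coexistence or prey-extinction state, with no restriction on $\chi_1$ and $\chi_2$.\\[5pt]
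{\bf Key words:} cross-diffusion, pursuit-evasion, global existence, convex integration\\
{\bf MSC (2020):} 35K51, 35D30 (primary); 35A02, 35B40, 92C17 (secondary)
\end{abstract}

\section{Introduction}

Pursuit-evasion models describe predators that move toward their prey and prey that move away from their predators \cite{Tsy}. With Lotka-Volterra kinetics, they lead to
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=D_1\Delta u-\chi_1\nabla\cdot(u\nabla v)+u(\lambda_1-u+a_1v),& x\in\Omega,\ t>0,\\[1mm]
 v_t=D_2\Delta v+\chi_2\nabla\cdot(v\nabla u)+v(\lambda_2-v-a_2u),& x\in\Omega,\ t>0,\\[1mm]
 \partial_\nu u=\partial_\nu v=0,& x\in\partial\Omega,\ t>0,\\[1mm]
 u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,& x\in\Omega.
 \end{array}\right.
\end{equation}
Throughout, $\Omega\subset\R^n$ is a bounded domain with smooth boundary, and $D_i,\chi_i,\lambda_i,a_i$ are positive.

For $n=1$ and positive data in $W^{1,2}(\Omega)$, Tao and Winkler \cite[Theorem 1.1]{TW} obtained a global weak solution with both components in
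\begin{equation}\label{reg}
 C^0_w([0,\infty);L^1(\Omega))\cap L^3_{loc}(\bom\times[0,\infty))\cap L^{\frac32}_{loc}([0,\infty);W^{1,\frac32}(\Omega))\cap L^\infty((0,\infty);\LL(\Omega)).
\end{equation}
For small $\chi_1,\chi_2$, they showed that their construction gives a solution converging uniformly to
\begin{equation}\label{eq}
 (u_\infty,v_\infty):=\begin{cases}
 \big(\frac{\lambda_1+a_1\lambda_2}{1+a_1a_2},\frac{\lambda_2-a_2\lambda_1}{1+a_1a_2}\big)&\text{if }\lambda_2>a_2\lambda_1,\\
 (\lambda_1,0)&\text{if }\lambda_2\le a_2\lambda_1.\end{cases}
\end{equation}
The problem without kinetics is treated in \cite{TW2}.

In higher dimensions, the results we know of require either smallness or a change of the fluxes. Global regular solutions exist for $n\le3$ near homogeneous equilibria \cite{F1}, and for small data in the Cauchy problem without kinetics \cite{JW}. For closely related kinetics, they also exist when $\chi_1,\chi_2$ lie below a data-dependent threshold \cite{WW}. Fuest \cite{F2} constructed large weak solutions for nonlinear diffusion or saturated taxis, under hypotheses that exclude (\ref{0}) when $n\ge2$.

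\medskip\noindent
{\bf Objectives and challenges.}\quad
Our aim is to remove the restriction $n=1$ from the large-data existence theory. The basic structure of (\ref{0}), used in \cite{TW,TW2,F2}, is the entropy inequality
\begin{equation}\label{ent}
\begin{split}
 &\Big[\io\big\{\chi_2(u\ln u-u)+\chi_1(v\ln v-v)\big\}\Big]_0^t
 +4\int_0^t\!\io\big\{\chi_2D_1|\nabla\sqrt u|^2+\chi_1D_2|\nabla\sqrt v|^2\big\}\\
 &\qquad\le\int_0^t\!\io\big\{\chi_2(\lambda_1-u+a_1v)\,u\ln u+\chi_1(\lambda_2-v-a_2u)\,v\ln v\big\}\qquad\text{for all }t>0.
\end{split}
\end{equation}
For $n=1$, interpolation turns this into bounds just strong enough to make $u\nabla v$ and $v\nabla u$ integrable. For $n\ge2$ it does not, and for general parameters even the right-hand side of (\ref{ent}) is out of control. We therefore do not argue by a priori estimates and compactness.

\medskip\noindent
{\bf Approximation by subsolutions.}\quad
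We allow a common error term in the two equations and remove it in infinitely many steps. The mechanism is elementary. On $0<x-ct<\ell$ the functions
\[
 u=c\,(\ell-x+ct),\qquad v=c\,(x-ct)
\]
satisfy $v_x=-u_x=c$. So for $\chi_1=\chi_2=1$, taxis moves both populations at exactly the speed of the profile. A thin, high sheet of this shape carries equal masses of both species across the domain, at a small cost in dissipation. When $n\ge2$, the sheet can also be narrow, and then its entropy is small.

This is a convex integration scheme in the sense of De Lellis and Sz\'ekelyhidi \cite{DS}, used to prove existence as in Wiedemann \cite{Wi}. We borrow concentration in space from \cite{BV,MS} and concentration in time from \cite{CL}. The idea of cancelling errors by moving building blocks is due to Bru\`e, Colombo and Kumar \cite{BCK1,BCK2}. A particular feature here is that the sheets cannot correct the equation for $\chi_1v-\chi_2u$, which must be solved exactly at every stage.

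\medskip\noindent
{\bf Main results.}\quad
We assume that
\begin{equation}\label{ie}
 u_0,v_0\in W^{1,q}(\Omega)\ \text{ for some }q>n,\qquad u_0,v_0\ge0,\qquad u_0\not\equiv0\not\equiv v_0 .
\end{equation}
Then (\ref{0}) has a unique classical solution on a maximal interval $[0,T_{max})$; see Section 2.

\begin{theo}\label{T1}
Let $n\ge2$, let $D_i,\chi_i,\lambda_i,a_i$ be any positive numbers, and assume (\ref{ie}).

i) Problem (\ref{0}) has a global weak solution in the sense of Definition \ref{weak} which satisfies (\ref{ent}). Its components belong to (\ref{reg}), and moreover
\begin{equation}\label{reg2}
 u,v\in C^0([0,\infty);\LL(\Omega)),\qquad \sqrt u,\sqrt v\in L^2_{loc}([0,\infty);W^{1,2}(\Omega)).
\end{equation}

ii) If $u_0v_0$ is not constant, then for each sufficiently small $t_0>0$ there is such a solution which agrees with the classical solution on $[0,t_0]$ and on no larger interval.
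\end{theo}

The large time behavior found in \cite{TW} can be realized without any smallness assumption.

\begin{theo}\label{T2}
Under the hypotheses of Theorem \ref{T1}, there is a global weak solution with the regularity (\ref{reg}) and (\ref{reg2}) which is classical for all large $t$ and converges to $(u_\infty,v_\infty)$ in $C^1(\bom)^2$ as $t\to\infty$.
\end{theo}

The condition $n\ge2$ in Theorem \ref{T1} ii) is sharp.

\begin{theo}\label{T3}
Let $n=1$, and let $u_0,v_0\in C^2(\bom)$ be positive with vanishing derivatives on $\partial\Omega$. Then every global weak solution with (\ref{reg}), (\ref{ent}) and (\ref{reg2}) agrees with the classical solution on $[0,T_{max})$.
\end{theo}

For other cross-diffusion systems, weak-strong uniqueness is known for renormalized or bounded solutions \cite{CJ,GHJ}. Non-uniqueness has been found by different mechanisms for degenerate systems with drifts \cite{CJSY,EP}.

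Our results have the following limits. The solutions are not claimed to be limits of the thin-film regularization of \cite{TW}, and (\ref{ent}) is asserted only from time $0$. Theorem \ref{T2} concerns one selected weak solution, for which we do not claim (\ref{ent}). We do not decide whether the classical solution is global.

\section{Basic properties of subsolutions}

Replacing $(u,v)$ by $(\chi_2u,\chi_1v)$, we write the system for $W=(u,v)$ as
\begin{equation}\label{sys}
 W_t=\cN(W):=\nabla\cdot(A(W)\nabla W)+\binom fg,\qquad A(W)=\begin{pmatrix}D_1&-u\\ v&D_2\end{pmatrix},
\end{equation}
where $f=u(\lambda_1-b_1u+b_2v)$ and $g=v(\lambda_2-b_3v-b_4u)$ with positive $b_i$. We put $\one=(1,1)$ and $\sqrt W=(\sqrt u,\sqrt v)$. We call $W$ positive if both components are positive on $\bom$.

For $u,v\ge0$, the eigenvalues of $A(W)$ have positive real part. Amann's theory \cite{Am} therefore gives a unique maximal solution in $C^0([0,T_{max});W^{1,q})\cap C^\infty(\bom\times(0,T_{max}))$. It is positive for $t>0$, by the maximum principle applied to each equation.

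Fix $p=n+3$. For a compact interval $I=[a,b]$, let $Z(I)$ and $X$ consist of the pairs with vanishing normal derivative in $W^{2,1}_p(\Omega\times I)$ and $W^{2-2/p,p}(\Omega)$, respectively. Define $W^{2,p}_N$ in the same way. Then $Z(I)\hookrightarrow C^0(I;X)$ and $X\hookrightarrow C^1(\bom)^2$. We use the following standard consequences of maximal $L^p$ regularity \cite{DHP,PS}.
\begin{itemize}
\item For nonnegative $W\in Z(I)$, the map $\mathcal L:Y\mapsto(Y_t-\cN'(W)Y,\,Y(a))$ is an isomorphism from $Z(I)$ onto $L^p(\Omega\times I)^2\times X$.
\item For nonnegative data in $X$, (\ref{sys}) has a unique local solution in $Z$. By Schauder theory it is smooth for positive times.
\end{itemize}

\begin{defi}
A \emph{subsolution} on $I$ is a positive $W\in Z(I)$ such that $W_t=\cN(W)+\sigma\one$ for a scalar function $\sigma$ with $\io\sigma(\cdot,t)=0$ for a.e.\ $t$. We call $\sigma$ its \emph{defect}, and put
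\[
 \|\sigma\|_*:=\sup\Big\{\int_I\io\sigma\psi\ \Big|\ \psi\in L^{p'}(\Omega\times I),\ |\nabla\psi|\le1\Big\}.
\]
\end{defi}

This norm is finite and additive over time intervals. For functions of $x$ alone with zero mean, $\|\cdot\|_*$ is defined without the time integral. Subsolutions with matching end values can be concatenated.

Let $\cE(W):=\io(u\ln u-u+v\ln v-v)$ and
\[
 S[W](t):=\cE(W(t))-\cE(W(a))+\int_a^t\!\io\big\{4D_1|\nabla\sqrt u|^2+4D_2|\nabla\sqrt v|^2-f\ln u-g\ln v\big\}.
\]
Testing with $\ln u$ and $\ln v$ shows that every subsolution satisfies
\begin{equation}\label{S}
 S[W](t)=\int_a^t\!\io\sigma\ln(uv).
\end{equation}
Both subsolutions and weak solutions obey $\frac d{dt}\io u=\io f$ and $\frac d{dt}\io v=\io g$. By these identities, (\ref{ent}) is equivalent to $S[W]\le0$ with $a=0$. They also give constants $c_1,c_2>0$ such that
\begin{equation}\label{mass}
 \frac d{dt}\io(b_4u+b_2v)+\io(b_4u+b_2v)+c_1\io|W|^2\le c_2 .
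\end{equation}

We need a stability statement which allows perturbations that are discontinuous in time.

\begin{lem}\label{stab}
Let $W\in Z(I)$ be nonnegative. There are $r,C>0$ with the following property. If
\[
 \|\Phi\|_{L^\infty(I;W^{2,p}_N)}+\|G-W_t+\cN(W)\|_{L^p}+\|Y_*-W(a)\|_X\le r,
\]
then the problem $Y_t=\cN(Y+\Phi)+G$, $Y(a)=Y_*$, has a solution $Y\in Z(I)$, and
\[
 \|Y-Y^0\|_Z\le C\big(\|Y^0_t-\cN(Y^0+\Phi)-G\|_{L^p}+\|Y^0(a)-Y_*\|_X\big)\qquad\text{whenever }\|Y^0-W\|_Z\le r .
\]
\end{lem}
\begin{proof}
The map $\cN$ is a continuous quadratic polynomial from $L^p(I;W^{2,p})\cap L^\infty(I;W^{1,\infty})$ to $L^p$. Hence
$Y\mapsto Y-\mathcal L^{-1}(Y_t-\cN(Y+\Phi)-G,\,Y(a)-Y_*)$
has Lipschitz constant at most $\frac12$ on a small ball around $W$ if $r$ is small. For smaller $r$ it maps this ball into itself. Both claims follow from the contraction principle.
\end{proof}

As a first consequence, a subsolution can move almost instantly in the direction $\one$.

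\begin{lem}\label{fast}
Let $W_*\in X$, and let $\phi\in W^{2,p}_N$ have zero mean. Assume that $W_*$ and $W_*+\phi\one$ are positive. For every $\tau>0$ there is a subsolution on some $[0,\theta]$, $\theta<\tau$, with $W(0)=W_*$ and $\|\sigma\|_*\le\|\phi\|_*$. It stays within $X$-distance $\tau$ of the segment $[W_*,W_*+\phi\one]$ and ends within distance $\tau$ of $W_*+\phi\one$.
\end{lem}
\begin{proof}
Apply Lemma \ref{stab} to the local solutions of (\ref{sys}) starting on the segment. By compactness, there are a neighborhood of the segment and an integer $J$ such that the lemma applies with $G=0$, with any $Y_*$ in this neighborhood, and with
\[
 \Phi(t)=\frac{t}{J\vartheta}\,\phi\one\quad(t\le\vartheta),\qquad \Phi(t)=0\quad(t>\vartheta),
\]
for all small $\vartheta$. Let $Y^0$ be the solution for $\Phi=0$. By dominated convergence, $\cN(Y^0+\Phi)\to\cN(Y^0)$ in $L^p$ as $\vartheta\to0$. Hence $Y\to Y^0$ in $Z$.

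On $[0,\vartheta]$, the function $Y+\Phi$ has defect $\phi/(J\vartheta)$, and its $X$-distance from $Y_*+\Phi$ tends to zero uniformly. Concatenate $J$ such pieces.
\end{proof}

\section{Transport by travelling sheets}

In Sections 3--6 we assume $n\ge2$ and fix $\eta:=1/(40\sqrt n)$. Moving a mass $m$ over a distance $\delta$ by Lemma \ref{fast} creates a defect of size about $m\delta$. We now reduce this to $10\eta m\delta$.

Put $d:=v-u-D_1-D_2$ and $P:=(u+D_2)(v-D_1)$. Subtracting the two equations shows that the components of $W_t-\cN(W)$ agree if and only if
\begin{equation}\label{dP}
 d_t=\Delta P+g-f .
\end{equation}
To recover $W$ from $d$ and $P$, define
\[
 \Psi(z):=\Big(\frac{|z|-z_1}2-D_2,\ \frac{|z|+z_1}2+D_1\Big),\qquad F:=(g-f)\circ\Psi,\qquad z\in\R^3\setminus\{0\}.
\]
For $W=\Psi(z)$ we have $d=z_1$ and $4P=z_2^2+z_3^2$. The derivative $D\Psi$ is bounded and homogeneous of degree zero. Also
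\begin{equation}\label{F}
 |D^iF(z)|\le C|z|^{2-i}\qquad\text{for }|z|\ge1,\ i=0,1,2.
\end{equation}

\subsection{The profile}

For a smooth function $\pi=\pi(y)\ge0$, let
\begin{equation}\label{UV}
 U:=\tfrac12\Big(\sqrt{\pi_y^2+4\pi}+\pi_y\Big),\qquad V:=U-\pi_y,\qquad\text{so that } UV=\pi.
\end{equation}
We set $UV_y=0$ where $\pi=0$. The choice $\pi=y(1-y)$ gives the profile $U=1-y$, $V=y$ from the introduction, which we now cut off. Let $B'$ be the unit ball of $\R^{n-1}$.

\begin{lem}\label{prof}
There are $\varrho_0,\varphi_1\in C_0^\infty((0,1))$ and $\varphi_2\in C_0^\infty(B')$, with values in $[0,1]$, having the following properties. The function $\varphi_1$ is nondecreasing on $(0,\eta)$, equals $1$ on $[\eta,1-\eta]$, and is nonincreasing on $(1-\eta,1)$. If $U^\mu,V^\mu$ correspond to $\pi=\mu\varrho_0^4$, $0\le\mu\le1$, then $U^\mu$ is nondecreasing in $\mu$. Moreover, $M:=\int_{B'}\int_0^1U^{\varphi_2^4}\,dy\,dx'>0$ and
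\begin{equation}\label{prof1}
 \int_0^1\!\int_{B'}\!\int_0^1\big|U^\mu(V^\mu_y-1)\big|\,dy\,dx'\,ds\le\eta M,\qquad\text{where }\mu=\varphi_1^4(s)\varphi_2^4(x').
\end{equation}
\end{lem}
\begin{proof}
Where $\pi>0$, differentiating (\ref{UV}) gives $\partial_\mu U^\mu=U^2/(\mu(U+V))\ge0$ and
\[
 |UV_y|=\frac{|U\pi_y-\pi\pi_{yy}|}{U+V}\le|\pi_y|+\tfrac12\sqrt\pi\,|\pi_{yy}|.
\]
Let $\varrho_0=(y(1-y))^{1/4}\zeta_\eps$. Here $\zeta_\eps$ is a cutoff supported in $(\eps,1-\eps)$, equal to $1$ on $[2\eps,1-2\eps]$, with $|\zeta_\eps^{(i)}|\le C\eps^{-i}$.

For $\mu=1$, the integrand in (\ref{prof1}) vanishes on $[2\eps,1-2\eps]$ and is $O(\eps^{-1/2})$ elsewhere. Its $y$-integral is thus $O(\sqrt\eps)$, while $\int U^1\to\frac12$. Fix $\eps$ so that the former integral is at most $\frac\eta2\int U^1$. The integrand is now bounded uniformly in $\mu$. It remains to take $\varphi_1,\varphi_2$ equal to $1$ outside sets of sufficiently small measure.
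\end{proof}

\subsection{A convoy of sheets}

The next lemma is the core of the proof. It moves mass between two reservoirs through a region in which both densities are already large. Put
\[
 C_0:=1+4\|\varrho_0'\|_{L^\infty},\qquad L_0:=1+2(3+C_0)D_2 .
\]

\begin{lem}\label{sheet}
Let $G\Subset\Omega$ be open and convex and contain a segment $[\xi_1,\xi_2]$ of length $\delta$. For $i=1,2$ let $\beta_i\in C_0^\infty(G\cap B_{\eta\delta}(\xi_i))$ be a probability density whose support misses the segment. Let $m>0$ and $K\ge1$. Let $W^0\in Z([0,T])$ be a positive solution of (\ref{sys}) which is smooth on $\overline G\times[0,T]$ and there satisfies
\begin{equation}\label{high}
 \min\{u^0,v^0-D_1\}-m\beta_1\ge|d^0|+L_0 .
\end{equation}
Then for small $\ell>0$ there are subsolutions $W$ on $[0,\theta]$, $\theta=\theta(\ell)$, with $W(0)=W^0(0)$, such that as $\ell\to0$,
\begin{gather}
 \theta\to0,\qquad W(\theta)\to W^0(0)+m(\beta_2-\beta_1)\one\ \text{ in }X,\qquad \|\sigma\|_*\le5\eta m\delta+o(1),\label{s1}\\
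 \iint|\nabla\sqrt W|^2\le\frac{C_1m\delta}K,\qquad\iint|W|^3\le C_1Km\delta,\qquad\iint|W|^{5/2}\to0,\label{s2}\\
 \sup_t\|W(t)-W^0(0)\|_{\LL}\le\|m(\beta_1+\beta_2)\one\|_{\LL}+o(1).\label{s3}
\end{gather}
The integrals are over $\Omega\times(0,\theta)$, and $C_1$ depends only on $n,D_1,D_2$.
\end{lem}

\begin{proof}
\emph{Step 1: The ansatz.}
Choose coordinates $x=(x_1,x')$ with $\xi_1=0$ and $\xi_2=\delta\mathbf e_1$. Define the height $H$, speed $c$, number $N$ and radius $R$ of the sheets, and the duration $\theta$, by
\[
 H=\frac K\ell,\qquad c=\frac H\ell,\qquad N=\lceil\ln^2\ell\rceil,\qquad NR^{n-1}KM=m,\qquad\theta=\frac{(2N+2)\delta}c .
\]
Since $n\ge2$, we have $R\to0$. So for small $\ell$ the closure of $\Lambda:=(0,\delta)\times RB'$ lies in $G$ and misses the supports of the $\beta_i$. We write $\Ot(\cdot)$ for bounds that hold up to a power of $|\ln\ell|$. Constants in $O$ and $\Ot$ may depend on all the data of the lemma.

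Let $y=(x_1-ct)/\ell$ and
\[
 \varrho(x,y)=\varphi_1\Big(\frac{x_1}\delta\Big)\varphi_2\Big(\frac{x'}R\Big)\sum_{k=1}^N\varrho_0\Big(y+\frac{2k\delta}\ell\Big),\qquad\pi=\varrho^4,\qquad\Pi(x,y)=\int_y^\infty\pi(x,\tilde y)\,d\tilde y .
\]
The function $\zeta(x,t):=H\ell^2\,\Pi(x,(x_1-ct)/\ell)$ vanishes near $t=0$. It satisfies
\[
 \zeta_t=H^2\pi,\qquad\Delta\zeta=-H\pi_y-2K\pi_{x_1}+K\ell\Delta_x\Pi ,
\]
where the $x$-derivatives on the right are taken at fixed $y$. In $\Lambda$ we set $W=\Psi(z)$, where
\[
 z=\big(d^0+\Delta\zeta+r,\ 2\sqrt{P^0},\ 2H\varrho^2\big),\qquad z^0=\big(d^0,\ 2\sqrt{P^0},\ 0\big),
\]
and where for each $x$ the corrector $r$ solves
\begin{equation}\label{r}
 r_t=F(z)-F(z^0),\qquad r(x,0)=0 .
\end{equation}
Then $P=P^0+\zeta_t$, so (\ref{dP}) holds exactly. Also $W=\Psi(z^0)=W^0$ near $\partial\Lambda$ and near $t=0$.

The $k$-th sheet occupies $B_k:=\{(x,t):x\in\Lambda,\ 0\le y+2k\delta/\ell\le1\}$. Put $B=\bigcup_kB_k$. At most one sheet is present at any time, and none is present near $t=0$ or $t=\theta$. On $B_k$ we use the coordinates
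\begin{equation}\label{coord}
 \big(x_1,\ x'/R,\ y+2k\delta/\ell\big)\in(0,\delta)\times B'\times[0,1],
\end{equation}
in which $dx\,dt$ has density $R^{n-1}\ell/c$. In particular,
\begin{equation}\label{volB}
 |B|=\frac{|B'|}M\cdot\frac{m\delta}K\cdot\frac{\ell^2}H .
\end{equation}

\emph{Step 2: The corrector, and positivity.}
Let $\dd$ stand for any of $\dd_1:=\partial_{x_1}+c^{-1}\partial_t$, $\partial_{x_2},\dots,\partial_{x_n}$. These operators annihilate $y$. Let $\Gamma=H$ on $B$ and $\Gamma=1$ elsewhere. For each $x$,
\[
 \int_0^\theta\Gamma^2\,dt\le\theta+H^2N\ell/c=\Ot(\ell).
\]
The vector $z-(r,0,0)$ and its first two $\dd$-derivatives are $\Ot(\Gamma)$. As long as $|r|\le1$, (\ref{F}) and (\ref{r}) therefore give
\[
 r_t=O(\Gamma^2),\qquad|(\dd r)_t|\le\Ot(\Gamma^2)(1+|\dd r|),\qquad|(\dd^2r)_t|\le\Ot(\Gamma^2)(1+|\dd r|^2+|\dd^2r|).
\]
By Gr\"onwall's lemma, $r$ exists on $[0,\theta]$, and $r,\dd r,\dd^2r=\Ot(\ell)$. Since $\partial_{x_1}r=\dd_1r-r_t/c$, we also have $\nabla r=O(1)$.

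Outside $B$ we have $\Delta\zeta=K\ell\Delta_x\Pi$, and $r_t,\dd r_t,r_{tt}=\Ot(1)$. Hence
\begin{equation}\label{off}
 |W-W^0|+|\dd(W-W^0)|+|\nabla(W-W^0)|+|\nabla^2(W-W^0)|=\Ot(\ell)\qquad\text{outside }B.
\end{equation}

For small $\ell$, (\ref{high}) gives $|z_1|\le|d^0|+1+C_0H\varrho^2\le(1+C_0)\sqrt P$. Thus $|z|\le(3+C_0)\sqrt P$. The numbers $u+D_2$ and $v-D_1$ have sum $|z|$ and product $P$, so both are at least $\sqrt P/(3+C_0)\ge2D_2$. It follows that
\begin{equation}\label{low}
 \min\{u,v\}\ge\frac{\sqrt P}{2(3+C_0)}\ge\frac{\max\{1,H\varrho^2\}}{2(3+C_0)} .
\end{equation}

\emph{Step 3: The size of the sheets.}
On $B$, for small $\ell$, we have $|W|\le CH$ and $|\nabla z|\le CH\varrho/\ell+\Ot(1)$, with $C$ depending only on $\varrho_0$. By (\ref{low}),
\[
 |\nabla\sqrt W|^2\le CH/\ell^2\qquad\text{on }B.
\]
Together with (\ref{volB}), these bounds give (\ref{s2}) for the integrals over $B$. Outside $B$ the integrands are bounded, and $\theta\to0$.

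Each time section of $B$ has measure $O(R^{n-1}\ell)$. The integral of $|W|\ln(e+|W|)$ over it is therefore $O(N^{-1}\ln H)=o(1)$. With (\ref{off}), this shows that $W-W^0\to0$ in $\LL(\Lambda)$, uniformly in $t$.

\emph{Step 4: The defect of the sheets.}
In $\Lambda$, both components of $W_t-\cN(W)$ equal $\nabla\cdot j+h$, where
\begin{align*}
 j&=-c(u-u^0)\mathbf e_1+u\nabla v-u^0\nabla v^0-D_1\nabla(u-u^0),\\
 h&=c\,\dd_1(u-u^0)-f(W)+f(W^0).
\end{align*}
Both vanish near $\partial\Lambda$. By (\ref{off}) and $c\theta=\Ot(1)$, their $L^1$ norms outside $B$ tend to zero.

On $B_k$, use the coordinates (\ref{coord}) and let $z^\infty:=(-\pi_y,0,2\varrho^2)$. In these coordinates $z^\infty$ does not depend on $k$ or $\ell$. Uniformly, also in $k$,
\[
 z/H\to z^\infty,\qquad \ell\nabla z/H\to z^\infty_y\otimes\mathbf e_1,\qquad\dd_1z/H\to z^\infty_{x_1}.
\]
The derivatives of $z^\infty$ vanish wherever $z^\infty$ does. Since $D\Psi$ is bounded, homogeneous of degree zero and continuous away from $0$, we may pass to the limit in the chain rule. With $U,V$ as in (\ref{UV}), we obtain
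\[
 \frac j{cH}\to U(V_y-1)\mathbf e_1,\qquad\frac h{cH}\to U_{x_1}\qquad\text{uniformly.}
\]
As $N\cdot cH\cdot R^{n-1}\ell/c=m/M$, (\ref{prof1}) yields
\begin{equation}\label{j}
 \|j\|_{L^1}\le\eta m\delta+o(1).
\end{equation}

Let $\Lambda_1=\Lambda\cap\{x_1<\delta/2\}$, $\Lambda_2=\Lambda\setminus\Lambda_1$ and $h_i(t)=\int_{\Lambda_i}h$. By Lemma \ref{prof}, $U_{x_1}$ is nonnegative for $x_1<\eta\delta$, nonpositive for $x_1>(1-\eta)\delta$, and zero in between. Consequently,
\begin{equation}\label{h}
 \int_0^\theta h_1\to m,\qquad\int_0^\theta h_2\to-m,\qquad\int_0^\theta\!\!\int_{\Lambda_i}|h|\to m,\qquad
 \int_0^\theta\!\!\int_{\Lambda_i}|h|\,|x-\xi_i|\le\eta m\delta+o(1).
\end{equation}

\emph{Step 5: The reservoirs.}
We still have to give the defect zero mean. Near $\operatorname{supp}\beta_i$, set $W=\Psi(z)$ with
\[
 z=(d^0+\omega,\ 2\sqrt P,\ 0),\qquad P=(u^0+D_2+\alpha_i\beta_i)(v^0-D_1+\alpha_i\beta_i),
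\]
where $\alpha_i=\alpha_i(t)$, and require
\begin{equation}\label{om}
 \omega_t=\Delta(P-P^0)+F(z)-F(z^0),\qquad\omega(\cdot,0)=0,\qquad\alpha_i(0)=0 .
\end{equation}
Again (\ref{dP}) holds, and $\omega=0$ outside $\operatorname{supp}\beta_i$. For $\omega=0$ we would have $W=W^0+\alpha_i\beta_i\one$.

Suppose that $\|\omega\|_{C^2}$ is small and that $(-1)^i\alpha_i$ lies in a small neighborhood of $[0,m]$. By (\ref{high}), $W$ is then bounded in $C^2$ and bounded away from zero. Moreover $\|\omega\|_{C^2}=O(\theta)$, and both components of $W_t-\cN(W)$ equal
\[
 \sigma_i=\alpha_i'\,\beta_i\,(1+O(\theta))+O(1).
\]
The coefficient of $\alpha_i'$ and the remainder depend smoothly on $(t,\alpha_i,\omega)\in\R^2\times C^2$. So the condition $\int\sigma_i=-h_i(t)$ can be solved for $\alpha_i'$. Together with (\ref{om}), it forms an ordinary differential equation in $\R\times C^2$, along which
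\[
 \alpha_i(t)=-\int_0^th_i+o(1),\qquad\int|\sigma_i|\le|h_i(t)|+O(1).
\]
By (\ref{h}), $(-1)^i\alpha_i$ stays within $o(1)$ of $[0,m]$. Hence the solution exists up to time $\theta$, with
\[
 \alpha_1(\theta)\to-m,\qquad\alpha_2(\theta)\to m,\qquad\iint|\sigma_i|\le m+o(1).
\]
The reservoirs contribute $o(1)$ to the integrals in (\ref{s2}).

\emph{Step 6: Conclusion.}
Put $W=W^0$ elsewhere. Then $W$ is a subsolution with defect $\sigma=\nabla\cdot j+h+\sigma_1+\sigma_2$. If $|\nabla\psi|\le1$, then by (\ref{j}), (\ref{h}) and the convexity of $G$,
\[
 \iint\sigma\psi=-\iint j\cdot\nabla\psi+\sum_{i=1}^2\iint(h1_{\Lambda_i}+\sigma_i)\big(\psi-\psi(\xi_i,t)\big)\le5\eta m\delta+o(1).
\]
The convergence of $W(\theta)$ and the bound (\ref{s3}) follow from (\ref{off}) and Steps 3 and 5.
\end{proof}

\subsection{Transport from an arbitrary state}

Condition (\ref{high}) is needed only near a segment, so it can be arranged with very little mass.

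\begin{lem}\label{hop}
Let $|\xi_1-\xi_2|=\delta$, and assume that the closed $\eta\delta$-neighborhood of $[\xi_1,\xi_2]$ lies in $\Omega$. Let $\gamma_i\in C_0^\infty(B_{\eta\delta}(\xi_i))$ be probability densities, and let $A_0>1$ and $\eps>0$. Then there is $m_0>0$ with the following property.

For all $m\in(0,m_0)$, $K\ge1$, $\tau>0$ and $W_*\in X$ with components in $[1/A_0,A_0]$, there is a subsolution on some $[0,\theta]$, $\theta<\tau$, such that $W(0)=W_*$ and
\begin{gather*}
 \|W(\theta)-W_*-m(\gamma_2-\gamma_1)\one\|_X<\tau,\qquad\|\sigma\|_*\le10\eta m\delta,\qquad\sup_t\|W(t)-W_*\|_{\LL}<\eps,\\
 \iint|\nabla\sqrt W|^2\le\frac{2C_1m\delta}K,\qquad\iint|W|^3\le2C_1Km\delta,\qquad\iint|W|^{5/2}<\tau .
\end{gather*}
\end{lem}
\begin{proof}
Let $G$ be the $m^2$-neighborhood of the segment. Take a smooth cutoff $0\le\kappa\le1$ which equals $1$ on $\overline G$ and is supported in the $2m^2$-neighborhood. Since $n\ge2$, $\int\kappa=O(m^2)$. Choose $\beta_i=O(m^{-2n})$ as in Lemma \ref{sheet}, and put
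\[
 \phi_0=(A_0+2D_1+D_2+L_0+1)\Big(\kappa-\gamma_1\int\kappa\Big),
\]
\[
 \phi_1=\phi_0+m(\beta_1-\gamma_1),\qquad\phi_2=-\phi_0+m(\gamma_2-\beta_2).
\]
We concatenate four pieces.
\begin{enumerate}
\item Add $\phi_1\one$ by Lemma \ref{fast}.
\item Follow (\ref{sys}) for a short time. The solution is now smooth and satisfies (\ref{high}).
\item Add $m(\beta_2-\beta_1)\one$ by Lemma \ref{sheet}.
\item Add $\phi_2\one$ by Lemma \ref{fast}.
\end{enumerate}
The negative parts of the accumulated shifts are $O(m)$ in $L^\infty$, so positivity is preserved for small $m$.

We have $\|\phi_i\|_*\le2\eta m\delta+O(m^2)$ for $i=1,2$. With (\ref{s1}), this gives the bound for the defect. Next, $\phi_0$, $m\gamma_i$ and $m\beta_i$ tend to zero in $\LL$ as $m\to0$, because $\int m\beta_i\ln(e+m\beta_i)=O(m|\ln m|)$. These requirements determine $m_0$.

For fixed $m$, all durations and endpoint errors can be made arbitrarily small. The first, second and fourth pieces then contribute arbitrarily little to the three integrals.
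\end{proof}

\section{From subsolutions to weak solutions}

We use the solution concept of \cite[Definition 4.1]{TW}, written for (\ref{sys}) and with continuity in time added.

\begin{defi}\label{weak}
A nonnegative $W\in C^0([a,b];L^1(\Omega)^2)$ is a \emph{weak solution} on $[a,b]$ if $u^2$, $v^2$, $\nabla u$, $\nabla v$, $u\nabla v$ and $v\nabla u$ are integrable over $\Omega\times(a,b)$, and if for all $\varphi\in C^\infty(\bom\times[a,b])$,
\begin{align*}
 \Big[\io u\varphi\Big]_a^b-\int_a^b\!\io u\varphi_t&=-\int_a^b\!\io(D_1\nabla u-u\nabla v)\cdot\nabla\varphi+\int_a^b\!\io f\varphi,\\
 \Big[\io v\varphi\Big]_a^b-\int_a^b\!\io v\varphi_t&=-\int_a^b\!\io(D_2\nabla v+v\nabla u)\cdot\nabla\varphi+\int_a^b\!\io g\varphi.
\end{align*}
A \emph{global weak solution} takes the prescribed initial value and is a weak solution on every $[0,T]$.
\end{defi}

Finitely many applications of Lemma \ref{hop} halve the defect of any subsolution.

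\begin{lem}\label{step}
Let $W$ be a subsolution on $I=[a,b]$ with $\|\sigma\|_*=E$, and let $K\ge1$ and $\eps>0$. Then there is a subsolution $W'$ on $I$ with $W'(a)=W(a)$, $\|W'(b)-W(b)\|_X\le\eps$, $\|\sigma'\|_*\le E/2$ and
\begin{equation}\label{inc}
\begin{gathered}
 \sup_t\|W'-W\|_{\LL}+\|W'-W\|_{L^{5/2}}\le\eps,\\
 \|\nabla\sqrt{W'}-\nabla\sqrt W\|_{L^2}\le C_2(E/K)^{1/2}+\eps,\qquad\|\sqrt{W'}-\sqrt W\|_{L^6}\le C_2(KE)^{1/6}+\eps .
\end{gathered}
\end{equation}
The Lebesgue norms are over $\Omega\times I$, and $C_2$ depends only on $n,D_1,D_2$.
\end{lem}
\begin{proof}
We may assume $E>0$.

\emph{Step 1: Decomposition of the defect.}
The function $\sigma$ lies in the $L^p$ closure of the convex set
\[
 \{-\nabla\cdot j\ :\ j\in C_0^\infty(\Omega\times(a,b))^n,\ \|j\|_{L^1}\le E\}.
\]
Otherwise the Hahn-Banach theorem would give $\psi\in L^{p'}$ with $\iint\sigma\psi>E\|\nabla\psi\|_{L^\infty}$, contradicting the definition of $E$.

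For such a field $j$ and $\mathbf e\in\{\pm\mathbf e_1,\dots,\pm\mathbf e_n\}$, put $j_{\mathbf e}=(j\cdot\mathbf e)_+$. These functions are Lipschitz, $\sum_{\mathbf e}\|j_{\mathbf e}\|_{L^1}\le\sqrt nE$, and
\[
 \sum_{\mathbf e}\frac{j_{\mathbf e}(x-\delta\mathbf e,t)-j_{\mathbf e}(x,t)}\delta\to-\nabla\cdot j\qquad\text{in }L^p\text{ as }\delta\to0 .
\]
Fix a small $\delta$, and then approximate each $j_{\mathbf e}$ by means of a fine smooth partition of unity in $x$. We find that $\sigma$ is arbitrarily close in $L^p$ to a finite sum
\[
 \tilde\sigma=\sum_i\mu_i(t)(\gamma_2^i-\gamma_1^i),\qquad 0\le\mu_i\in C^0(I),\qquad\delta\sum_i\int_I\mu_i\le2\sqrt nE,
\]
in which each pair $\gamma_1^i,\gamma_2^i$ is as in Lemma \ref{hop}.

\emph{Step 2: Concentration in time.}
Replace each measure $\mu_i\,dt$ by a finite sum $\hat\mu_i$ of point masses with the same total mass. All masses are placed at distinct times in $(a,b)$. We can make the individual masses arbitrarily small, and at the same time make
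\[
 \Phi(t):=\sum_i\Big(\hat\mu_i([a,t])-\int_a^t\mu_i\Big)(\gamma_2^i-\gamma_1^i)\one
\]
arbitrarily small in $L^\infty(I;W^{2,p}_N)$.

By Lemma \ref{stab}, solve $Y_t=\cN(Y+\Phi)+\tilde\sigma\one$ with $Y(a)=W(a)$. Then $W^\sharp:=Y+\Phi$ is as close to $W$ as we wish in $L^\infty(I;X)$. At an atom of $\hat\mu_i$ of mass $m$, it jumps by $m(\gamma_2^i-\gamma_1^i)\one$. Between the atoms it solves (\ref{sys}).

Fix $A_0$ such that the components of $W$ lie in $[2/A_0,A_0/2]$. Choose all masses below the finitely many thresholds $m_0$ which Lemma \ref{hop} gives for $A_0$ and $\eps/4$.

\emph{Step 3: Replacement of the jumps.}
Going forward in time, replace each jump by a subsolution from Lemma \ref{hop}, and solve (\ref{sys}) in between. There are finitely many jumps, so by Lemma \ref{stab} this defines a subsolution $W'$ on $I$ for small $\tau$.

As $\tau\to0$, the total length of the inserted intervals tends to zero. Outside them, $W'-W^\sharp\to0$ uniformly in $X$. On them, we sum the estimates of Lemma \ref{hop}, using $\sum m\delta\le2\sqrt nE$. This gives (\ref{inc}) and $\|\sigma'\|_*\le20\sqrt n\,\eta E=E/2$.
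\end{proof}

Iteration removes the defect. A large value of $K$ keeps the entropy balance almost unchanged.

\begin{lem}\label{hp}
Let $W$ be a subsolution on $[a,b]$ and $\eps>0$. There is a weak solution $\widehat W\in C^0([a,b];\LL)$ with $\widehat W^{1/2}\in L^6(\Omega\times(a,b))\cap L^2((a,b);W^{1,2})$ and $\widehat W(a)=W(a)$, such that
\[
 \|\widehat W(b)-W(b)\|_X+\sup_t\|\widehat W-W\|_{\LL}+\sup_t\big|S[\widehat W]-S[W]\big|\le\eps .
\]
If the defect of $W$ is bounded, we can also achieve $|S[\widehat W](t)-S[W](t)|\le\eps(t-a)$ for all $t$.
\end{lem}
\begin{proof}
For $k\ge1$ let $I_k=[a+2^{-k}(b-a),a+2^{1-k}(b-a)]$, and let $E_k$ be the norm of the defect on $I_k$. Then $\sum E_k<\infty$. Fix $K\ge1$ and a summable sequence of numbers $\eps_k>0$.

Choose a sequence of indices in which every $k$ occurs infinitely often. At the $i$-th step, with index $k$, apply Lemma \ref{step} on $I_k$. To the right of $I_k$, continue by Lemma \ref{stab} with the same defect as before. Choose the tolerance so that it, and the resulting changes to the right of $I_k$ in all norms concerned, are at most $2^{-i}\min\{\eps_1,\dots,\eps_k\}$.

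This step halves the defect on $I_k$ and leaves it unchanged elsewhere. So the increments (\ref{inc}) are summable on each $I_k$. The limit $\widehat W$ satisfies (\ref{inc}) on $I_k$, with $E_k,\eps_k$ in place of $E,\eps$ and with a larger $C_2$. Also $\|\widehat W(b)-W(b)\|_X\le\eps_1$.

On $I_k$, the square roots converge in $L^6$ and their gradients converge in $L^2$. Hence $\nabla u=2\sqrt u\,\nabla\sqrt u$ converges in $L^{3/2}$, and $u\nabla v=2u\sqrt v\,\nabla\sqrt v$ converges in $L^1$. The same holds with $u$ and $v$ exchanged, and $f,g$ converge in $L^1$. Since $|\iint\sigma\varphi|\le\|\sigma\|_*\|\nabla\varphi\|_{L^\infty}$, the limit is a weak solution on $I_k$.

Summing the second and sixth powers of the last two bounds in (\ref{inc}) over $k$ gives the stated integrability on $(a,b)$. Continuity at $a$ follows from $\eps_k\to0$. Thus $\widehat W$ is a weak solution on $[a,b]$.

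It remains to compare the entropy balances. The functional $\cE$ is continuous on the nonnegative cone of $\LL$. The map $W\mapsto f\ln u+g\ln v$ is continuous from the nonnegative cone of $L^{5/2}$ to $L^1$. So for small $\eps_k$, these terms change $S(t)$ by an arbitrarily small multiple of $t-a$. The function $\nabla\sqrt W$ is bounded. Hence, for small $\eps_k$, the dissipation over any subinterval of $I_k$ changes by at most
\[
 C\Big(\frac{E_k}K+\sqrt{\frac{E_k|I_k|}K}+\frac{|I_k|}{\sqrt K}\Big)\le C'\,\frac{E_k+|I_k|}{\sqrt K},
\]
with $C,C'$ independent of $k$ and $K$. Choosing first $K$ large and then the $\eps_k$ small proves the first claim.

If $\sigma$ is bounded, then $E_k\le C|I_k|$. Since $\sum_{l\ge k}|I_l|\le2(t-a)$ for $t\in I_k$, the second claim follows too.
\end{proof}

\section{Global existence. Proof of Theorem \ref{T1}}

We now need subsolutions that exist for all time and do not violate the entropy inequality. By (\ref{S}), it is natural to keep $uv$ constant in space. This reduces the system to a scalar equation.

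\begin{lem}\label{ref}
For every $M_0\ge c_2$ there are $B_0,Q_0>0$ with the following property. Let $W_*\in X$ be positive, with $u_*v_*$ constant and $\io(b_4u_*+b_2v_*)\le M_0$. Then there is a function $W$ with $W(0)=W_*$ which is a subsolution on every $[0,T]$ and satisfies
\[
 uv=Q(t)\le Q_0,\qquad|v-u|\le\max\{B_0,\|v_*-u_*\|_{L^\infty}\},\qquad S[W]\equiv0 .
\]
\end{lem}
\begin{proof}
For $w\in\R$ and $Q>0$ put
\[
 s=\sqrt{w^2+4Q},\qquad u=\frac{s-w}2,\qquad v=\frac{s+w}2,\qquad D(w,Q)=\frac{D_1u+D_2v}s .
\]
Then $uv=Q$ and $v-u=w$. The coefficient $D=\partial_w(D_2v-D_1u)$ lies between $D_1$ and $D_2$. Consider
\begin{equation}\label{wQ}
 \begin{gathered}
 w_t=\nabla\cdot(D\nabla w)+g-f,\qquad\partial_\nu w=0,\\
 \frac{Q'}Q\io\frac1s=\io\frac{2D|\nabla w|^2}{s^3}+\io\frac1s\Big(\frac fu+\frac gv\Big).
 \end{gathered}
\end{equation}
The first equation is (\ref{dP}). We have $u_t=(Q'-uw_t)/s$ and $\partial_w(u/s)=-2Q/s^3$. An integration by parts therefore shows that the second equation is equivalent to $\io u_t=\io f$. So solutions of (\ref{wQ}) give subsolutions, and $S[W]\equiv0$ by (\ref{S}).

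System (\ref{wQ}) is a quasilinear parabolic equation coupled to an ODE. By maximal regularity it has a unique solution on a maximal interval $[0,T)$. Since $2\sqrt Q\le u+v$, (\ref{mass}) yields $Q\le Q_0(M_0)$.

Uniformly for $Q\le Q_0$, we have $g-f\to\mp\infty$ as $w\to\pm\infty$. The maximum principle gives the asserted bound for $w$. In particular, $f/u+g/v$ is bounded.

Suppose that $T<\infty$. By (\ref{wQ}), $\ln Q+Ct$ is nondecreasing for some $C$, and it is bounded above. So $Q$ has a positive limit at $T$. By the De Giorgi-Nash theorem \cite{LSU}, $w$ is H\"older continuous on $\bom\times[0,T]$. Hence the leading coefficient in
\[
 w_t=D\Delta w+D_w|\nabla w|^2+g-f
\]
is continuous on $\bom\times[0,T]$, and $D_w$ is bounded. The H\"older bound also gives, by interpolation, $\|\nabla w\|_{L^{2p}}^2\le\eps\|w\|_{W^{2,p}}+C_\eps$ for every $\eps>0$. Linear $L^p$ theory now bounds $w$ in $W^{2,1}_p(\Omega\times(0,T))$. The solution thus extends beyond $T$, a contradiction.
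\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose first that the classical solution has $uv$ constant in space at every time in $(0,T_{max})$. Then it solves (\ref{wQ}), so it is global and bounded by Lemma \ref{ref}. This proves i) in that case.

Otherwise, fix any $t_0\in(0,T_{max})$ at which $uv$ is not constant. If $u_0v_0$ is not constant, every small $t_0$ qualifies. On $[0,t_0]$ we use the classical solution, for which $S\equiv0$.

\emph{Step 1: A strict entropy loss.}
Let $\psi=\ln(uv)(\cdot,t_0)$ and $\sigma=\frac1{|\Omega|}\io\psi-\psi$. Then $\io\sigma\psi<0$. Solve $W_t=\cN(W)+\sigma\one$ on a short interval $[t_0,t_1]$. By (\ref{S}) and continuity, $S[W](t)\le-2\kappa(t-t_0)$ for some $\kappa>0$.

Lemma \ref{hp} gives a weak solution on $[t_0,t_1]$ with a positive end value $W_1\in X$ and
\begin{equation}\label{gain}
 S[\widehat W](t)\le-\kappa(t-t_0).
\end{equation}
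Because of (\ref{gain}), it differs from the classical solution on every interval $[t_0,t]$ with $t>t_0$.

\emph{Step 2: Continuation.}
Choose $\eps_k>0$ with $\sum\eps_k\le\min\{1,\kappa(t_1-t_0)\}$. By (\ref{mass}), there is $M_0\ge c_2$ which bounds $\io(b_4u+b_2v)$ along any weak solution with the given data. Suppose that the solution has been constructed up to time $t_k$, with a positive end value $W_k=(u_k,v_k)\in X$. Put $w_k=v_k-u_k$.

Since $\io|w_k|<\io(u_k+v_k)$, there is a unique $Q>0$ with $\io\sqrt{w_k^2+4Q}=\io(u_k+v_k)$. The positive pair with difference $w_k$ and product $Q$ has the form $W_k+\phi\one\in X$, where $\io\phi=0$. By convexity,
\[
 \cE(W_k)-\cE(W_k+\phi\one)\ge-\io\phi\ln Q=0 .
\]
Thus $\cE\le\cE(W_k)$ on the segment $[W_k,W_k+\phi\one]$.

Let $W^{k}$ be the subsolution on $[0,1]$ from Lemma \ref{ref} that starts at $W_k+\phi\one$. Approximate $\phi$ by functions in $W^{2,p}_N$ of zero mean. By Lemma \ref{fast}, we can pass from $W_k$ to an arbitrarily small neighborhood of $W^k(0)$ in an arbitrarily short time. Then continue for one unit of time with the defect of $W^k$, using Lemma \ref{stab}. Finally, apply Lemma \ref{hp} to the resulting subsolution.

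With small enough tolerances, we obtain a weak solution on $[t_k,t_{k+1}]$, $t_{k+1}\ge t_k+1$, with the following properties.
\begin{itemize}
\item Its entropy balance, counted from $t_k$, satisfies $S\le\eps_k$.
\item It stays within $\LL$-distance $\eps_k$ of the union of the segment and the trajectory of $W^k$.
\item Its end value $W_{k+1}\in X$ is positive, and $|W_{k+1}-W^k(1)|\le\eps_k/2$.
\end{itemize}

\emph{Step 3: Conclusion.}
We have $\|w_{k+1}\|_{L^\infty}\le\max\{B_0,\|w_k\|_{L^\infty}\}+\eps_k$. So the functions $W^k$ and $W_k$ are bounded uniformly in $k$. The concatenated global weak solution is therefore bounded in $\LL$.

The remaining parts of (\ref{reg}) and (\ref{reg2}) follow from Lemma \ref{hp} and $\nabla u=2\sqrt u\,\nabla\sqrt u$. Counted from time $0$, we have $S\le0$ on $[0,t_1]$, and $S\le-\kappa(t_1-t_0)+\sum\eps_k\le0$ afterwards. This is (\ref{ent}). Part ii) follows from Step 1.
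\end{proof}

\section{Stabilization. Proof of Theorem \ref{T2}}

Let $W_\infty=(u_\infty,v_\infty)$ now denote the equilibrium (\ref{eq}) in the variables of (\ref{sys}). We use Volterra's function
\[
 \mathcal V(u,v)=b_4(u-u_\infty\ln u)+b_2(v-v_\infty\ln v),
\]
omitting the last logarithm if $v_\infty=0$. Its sublevel sets in the closed quadrant are compact, and $W_\infty$ is its only minimum point there. Along the kinetic system $u'=f$, $v'=g$,
\begin{equation}\label{V}
 \mathcal V'\le-b_1b_4(u-u_\infty)^2-b_2b_3(v-v_\infty)^2 .
\end{equation}
In this section, bars denote spatial means. We first steer a subsolution to $W_\infty$.

\begin{lem}\label{steer}
For every smooth positive $W_*\in X$ there is a function $W$ with $W(0)=W_*$ which is a subsolution on every $[0,T]$ and satisfies $W(t)\to W_\infty$ in $X$.
\end{lem}
\begin{proof}
Choose the defect $\sigma=\nabla\cdot(u\nabla v)-b_2uv+h(t)$, where $h=b_2\overline{uv}$. It has zero mean, and the system becomes triangular:
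\begin{align*}
 u_t&=D_1\Delta u+u(\lambda_1-b_1u)+h,\\
 v_t&=(D_2+u)\Delta v+2\nabla u\cdot\nabla v+v\big(\Delta u+\lambda_2-b_3v-(b_2+b_4)u\big)+h .
\end{align*}
This system has a positive local classical solution. By (\ref{mass}), the integrals of $h$ over unit time intervals are uniformly bounded.

Let $u_\pm$ solve $y'=y(\lambda_1-b_1y)+h$, starting from the maximum and minimum of $u_*$. These functions are bounded above and away from zero, and $u_-\le u\le u_+$. In particular $h$ is bounded. From
\[
 \big(\ln(u_+/u_-)\big)'\le-b_1(u_+-u_-)
\]
we see that $u-u_-$ decays exponentially. It solves
\[
 (\partial_t-D_1\Delta)(u-u_-)=\big(\lambda_1-b_1(u+u_-)\big)(u-u_-),
\]
whose coefficient is uniformly H\"older continuous. By Schauder estimates, $\nabla u$ and $\Delta u$ are bounded and decay too.

The maximum principle now bounds $v$. Linear theory in $L^{p+1}$ shows that the solution is global and that its trajectory is precompact in $X$.

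Let $v_\pm(t)$ be the maximum and minimum of $v(\cdot,t)$. Since $h\ge b_2u_-v_-$, we have for a.e.\ $t$
\[
 \big(\ln(v_+/v_-)\big)'\le o(1)-b_2u_-(1-v_-/v_+)\qquad(t\to\infty).
\]
Hence $v_+/v_-\to1$. Therefore $\bar u'=f(\overline W)+o(1)\bar u$ and $\bar v'=g(\overline W)+o(1)\bar v$. So $\mathcal V(\overline W)$ satisfies (\ref{V}) up to an additive $o(1)$, which forces $\overline W\to W_\infty$. By precompactness, $W\to W_\infty$ in $X$.
\end{proof}

Near $W_\infty$ no defect is needed. For $n\le3$, a result of this kind is due to Fuest \cite{F1}.

\begin{lem}\label{loc}
Solutions of (\ref{sys}) with positive data close to $W_\infty$ in $X$ are global and converge to $W_\infty$ in $X$.
\end{lem}
\begin{proof}
Let $\mu>0$ be a Neumann eigenvalue of $-\Delta$. On its eigenspace, the linearization at $W_\infty$ acts by the matrix
\[
 \begin{pmatrix}-\mu D_1-b_1u_\infty&(\mu+b_2)u_\infty\\-(\mu+b_4)v_\infty&-\mu D_2+g_v(W_\infty)\end{pmatrix},\qquad g_v(W_\infty)\le0 .
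\]
This matrix has negative trace and positive determinant. The linearized semigroup is analytic and compact, so it decays exponentially on functions of zero mean.

Fix a large $T$. The time-$T$ map $\cT$ of (\ref{sys}) is $C^1$ near $W_\infty$ in $X$, and it maps constants to constants. Expanding $\cT W-\cT\overline W$ gives, for $W$ near $W_\infty$,
\[
 \|\cT W-\overline{\cT W}\|_X\le\tfrac12\|W-\overline W\|_X,\qquad|\overline{\cT W}-\cT\overline W|\le\|W-\overline W\|_X .
\]
The iterates $W_k=\cT^kW_0$ are positive. As long as they stay near $W_\infty$,
\[
 \mathcal V(\overline{W_{k+1}})\le\mathcal V(\cT\overline{W_k})+C2^{-k}\|W_0-\overline{W_0}\|_X .
\]
By (\ref{V}), $\cT$ strictly decreases $\mathcal V$ at every nearby nonnegative constant other than $W_\infty$. So for $W_0$ close to $W_\infty$, the iterates stay nearby and converge to $W_\infty$. Lemma \ref{stab} covers the intermediate times.
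\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Follow the classical solution up to some $t_0\in(0,T_{max})$. From there, take the subsolution of Lemma \ref{steer} until it enters an open neighborhood of $W_\infty$ in which Lemma \ref{loc} applies. By Lemma \ref{hp}, replace it with a weak solution whose end value is positive and lies in the same neighborhood. Then continue by Lemma \ref{loc}.
\end{proof}

\section{The case $n=1$. Proof of Theorem \ref{T3}}

We use the relative entropy method, as in \cite{CJ,GHJ}. Let $\widetilde W=(\tilde u,\tilde v)$ be the classical solution and $T<T_{max}$. Then $\widetilde W$ is positive and belongs to $Z([0,T])$. Put
\[
 \phi(u|\tilde u)=u\ln\frac u{\tilde u}-u+\tilde u,\qquad\mathcal H=\io\big\{\phi(u|\tilde u)+\phi(v|\tilde v)\big\},
\]
\[
 J_1=2(\sqrt u)_x-\sqrt u\,(\ln\tilde u)_x,\qquad J_2=2(\sqrt v)_x-\sqrt v\,(\ln\tilde v)_x .
\]
By density, $\ln\tilde u$ and $\ln\tilde v$ are admissible test functions for the weak solution $W$. Test also the equations for $\widetilde W$ with $u/\tilde u-1$ and $v/\tilde v-1$. Subtracting these four identities from $S[W](t)\le0$ gives
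\begin{align*}
 \mathcal H(t)+\int_0^t\!\io(D_1J_1^2+D_2J_2^2)
 &\le\int_0^t\!\io\Big\{\sqrt u\,(v-\tilde v)(\ln\tilde v)_xJ_1-\sqrt v\,(u-\tilde u)(\ln\tilde u)_xJ_2\Big\}\\
 &\quad+\int_0^t\!\io(R_1+R_2).
\end{align*}
Here
\[
 R_1=\big(b_2(v-\tilde v)-b_1(u-\tilde u)\big)\big(\phi(u|\tilde u)+u-\tilde u\big)+\frac{f(\widetilde W)}{\tilde u}\,\phi(u|\tilde u),
\]
and $R_2$ is the analogous term for $v$.

We have $(u-\tilde u)^2\le C(1+u)\phi(u|\tilde u)$, and likewise for $v$. Young's inequality therefore yields
\[
 \mathcal H(t)\le C\int_0^t\big(1+\|W(s)\|_{L^\infty}^2\big)\mathcal H(s)\,ds .
\]
In one dimension, $\|u\|_{L^\infty}^2\le C\|u\|_{L^1}\|\sqrt u\|_{W^{1,2}}^2$, and the same holds for $v$. By (\ref{reg2}), the factor in front of $\mathcal H$ is thus integrable. Gr\"onwall's lemma gives $\mathcal H\equiv0$ on $[0,T]$. \qed

\end{document}
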